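\documentclass[11pt]{article}
\usepackage{parskip}
\usepackage{amsmath,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\comp}{\phi_{\rm compatible}}

\begin{document}

\centerline{\bf \Large On the irrepresentable and compatibility conditions}
\smallskip
\centerline{\bf \Large for the Lasso: a proof by projection}

\bigskip
\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}
A theorem of \citet{GB09} says that the uniform irrepresentable condition implies the compatibility condition, with an explicit bound for the compatibility constant. Its proof analyzes the Lagrange multiplier of a non-convex minimization problem. We obtain the same bound, under the same assumptions, from one orthogonal projection and the triangle inequality. The argument also sharpens the bound to one that is attained for every Gram matrix of the active variables, and it leads to a converse.
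\end{abstract}

\section{Introduction}\label{introduction.section}

Two kinds of assumptions on the design are common in the theory of the Lasso. Variable selection is proved under irrepresentable conditions \citep{MB06,ZY06}. Oracle inequalities for prediction and estimation are proved under the restricted eigenvalue condition \citep{BRT09} or the compatibility condition \citep{G07}. These and several other conditions are compared in \citet{GB09}. The result singled out as new in the discussion of that paper is its Theorem 9.1, which derives compatibility from uniform irrepresentability. Our purpose is to give a simpler proof of this theorem.

We keep the original setting. A dictionary $\psi_1,\ldots,\psi_p$ is given in $L_2(Q)$, where $Q$ is any probability measure, and
$$f_\beta := \sum_{j=1}^p \beta_j\psi_j, \quad \beta\in\R^p .$$
The active set $S$ is a fixed non-empty subset of $\{1,\ldots,p\}$, with $s$ elements. Since $Q$ may be an empirical measure, fixed designs with more variables than observations are included.

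The idea is to project $f_\beta$ on the span of the active variables. This cannot increase its norm. The irrepresentable condition says precisely that the coefficients of the projection stay close to the active coefficients of $\beta$ in $\ell_1$-distance.

\subsection{Organization of the paper}

Section \ref{definitions.section} recalls the two conditions and describes earlier work. The theorem and its complete proof are in Section \ref{main.section}. The remaining sections are supplementary: Section \ref{converse.section} has the converse, Section \ref{examples.section} has two examples on sharpness, and Section \ref{discussion.section} compares the proofs.

\subsection{Some notation}

The norm and inner product of $L_2(Q)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\|\cdot\|_q$ is the $\ell_q$-norm of a vector. We split $\beta\in\R^p$ into the subvectors $\beta_S$ and $\beta_{S^c}$. For $\gamma\in\R^S$ we put $f_\gamma:=\sum_{k\in S}\gamma_k\psi_k$. With the indices in $S$ listed first, the Gram matrix of the dictionary is
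$$\Sigma := \bigl((\psi_j,\psi_k)\bigr)_{j,k} =
\begin{pmatrix}\Sigma_{1,1}&\Sigma_{1,2}\\ \Sigma_{2,1}&\Sigma_{2,2}\end{pmatrix}.$$
The smallest eigenvalue of the $s\times s$ block $\Sigma_{1,1}$ is denoted by $\Lambda^2$. As in \citet{GB09}, where it is written $\Lambda^2(S,s)$, it is assumed positive. The full matrix $\Sigma$ may be singular.

\section{The two conditions}\label{definitions.section}

Both conditions depend on a constant $L\ge 0$. One takes $L=1$ for the noiseless Lasso and $L>1$ in the presence of noise. Let
$${\cal R}(L,S):=\{\beta\in\R^p:\ \beta_S\ne 0,\ \|\beta_{S^c}\|_1\le L\|\beta_S\|_1\}.$$

{\bf Definition: Compatibility condition.}
{\it Put
$$\comp^2(L,S):=\inf\biggl\{\frac{s\|f_\beta\|^2}{\|\beta_S\|_1^2}:\ \beta\in{\cal R}(L,S)\biggr\}.$$
The {\rm $(L,S)$-compatibility condition} requires this number to be positive.}

{\bf Definition: Uniform irrepresentable condition.}
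{\it Put
$$\vartheta:=\max_{\|\tau\|_\infty\le 1}\|\Sigma_{2,1}\Sigma_{1,1}^{-1}\tau\|_\infty ,$$
with $\vartheta:=0$ if $S^c$ is empty. The {\rm $(L,S,s)$-uniform irrepresentable condition} requires that $L\vartheta<1$.}

In the notation of \citet{GB09}, $\vartheta$ is $\vartheta_{\rm irrepresentable}(S,s)$.

\subsection{Relation to earlier work}\label{earlier.section}

The proof in \citet{GB09} starts from a minimizer of $\|f_\beta\|^2$ subject to $\|\beta_S\|_1=1$ and $\|\beta_{S^c}\|_1\le L$, and works with its Karush-Kuhn-Tucker (KKT) conditions. The theorem is also presented in \citet[Chapter 7]{BG11}. \citet[Theorem 10]{GP16} reproduce the KKT argument, and \citet{BSM15} give a version for the group Lasso. The KKT argument is the only proof of the theorem that we know of in the literature.

The closest precursor of our proof is in sparse approximation. The inequality $\vartheta<1$ is the exact recovery condition of \citet{T04}, who states it as an $\ell_1$-bound on the coefficients of the projections of the inactive variables. He proves recovery by basis pursuit by applying the pseudo-inverse of the active columns to a competing representation; see also \citet{FR13}. In the case $f_\beta=0$, inequality (\ref{step1}) below is essentially his argument. Our observation is that the same step, applied when $f_\beta\ne0$, gives the quantitative theorem with its exact constant.

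Projecting on the active variables is itself a familiar device. It occurs at the end of the original proof, and \citet{DHL17} use it to control the noise. \citet{OG21} bound compatibility constants by means of dual certificates, an approach to which we return in Section \ref{discussion.section}.

\section{Uniform irrepresentability implies compatibility}\label{main.section}

The following is Theorem 9.1 of \citet{GB09}.

\begin{theorem}\label{main.theorem}
If $L\vartheta<1$, then
$$\comp^2(L,S)\ge(1-L\vartheta)^2\Lambda^2 .$$
\end{theorem}

{\bf Proof of Theorem \ref{main.theorem}.}
Let $\beta\in{\cal R}(L,S)$. By the normal equations, the orthogonal projection of $f_\beta$ on the span of $\{\psi_k\}_{k\in S}$ is $f_\gamma$, where
$$\gamma=\beta_S+C\beta_{S^c},\qquad C:=\Sigma_{1,1}^{-1}\Sigma_{1,2}.$$
Now $\vartheta=\max_{\|\tau\|_\infty\le1}\|C^T\tau\|_\infty$ is the largest $\ell_1$-norm of a column of $C$. So the triangle inequality gives
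\begin{equation}\label{step1}
\|\gamma\|_1\ \ge\ \|\beta_S\|_1-\vartheta\|\beta_{S^c}\|_1\ \ge\ (1-L\vartheta)\|\beta_S\|_1 .
\end{equation}
As a projection does not increase the norm, and $\gamma$ has $s$ entries,
\begin{equation}\label{step2}
s\|f_\beta\|^2\ \ge\ s\|f_\gamma\|^2\ \ge\ s\Lambda^2\|\gamma\|_2^2\ \ge\ \Lambda^2\|\gamma\|_1^2 .
\end{equation}
Insert (\ref{step1}) in (\ref{step2}) and divide by $\|\beta_S\|_1^2$.
\hfill $\Box$

\medskip
The eigenvalue served only to bound $s\|f_\gamma\|^2/\|\gamma\|_1^2$ from below. The infimum of this ratio over non-zero $\gamma\in\R^S$ is $\comp^2(0,S)$, the compatibility constant of the active variables alone. Thus $\comp^2(0,S)\ge\Lambda^2$, and the proof gives a little more than was claimed.

\begin{corollary}\label{main.corollary}
If $L\vartheta<1$, then
$$(1-L\vartheta)^2\comp^2(0,S)\ \le\ \comp^2(L,S)\ \le\ \comp^2(0,S).$$
\end{corollary}

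{\bf Proof of Corollary \ref{main.corollary}.}
For the lower bound, replace the last two steps of (\ref{step2}) by $s\|f_\gamma\|^2\ge\comp^2(0,S)\|\gamma\|_1^2$. The upper bound holds because ${\cal R}(0,S)\subset{\cal R}(L,S)$.
\hfill $\Box$

\section{Compatibility for every choice of $\Sigma_{2,2}$ implies uniform irrepresentability}\label{converse.section}

The projection discards all information in the block $\Sigma_{2,2}$. We now show that without this information, no condition weaker than $L\vartheta<1$ guarantees compatibility.

\begin{lemma}\label{converse.lemma}
One has $L\vartheta<1$ if and only if the $(L,S)$-compatibility condition holds for every dictionary with the same blocks $\Sigma_{1,1}$ and $\Sigma_{1,2}$ as the given one.
\end{lemma}

{\bf Proof of Lemma \ref{converse.lemma}.}
These dictionaries all have the same $\vartheta$ and $\Lambda$, so ``only if'' follows from Theorem \ref{main.theorem}. Suppose that $L\vartheta\ge1$, and let $c_j$, $j\in S^c$, be the columns of $C$. Replace each inactive $\psi_j$ by its projection $f_{c_j}$. This leaves $\Sigma_{1,1}$ and $\Sigma_{1,2}$ unchanged. Choose $j$ with $\|c_j\|_1=\vartheta$, and let $\beta_S:=c_j$, $\beta_j:=-1$, with all other entries zero. Then $\|\beta_{S^c}\|_1=1\le L\vartheta=L\|\beta_S\|_1$, so $\beta\in{\cal R}(L,S)$. But $f_\beta=0$ in the new dictionary.
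\hfill $\Box$

\section{Two examples}\label{examples.section}

In both examples $S=\{1,\ldots,s\}$ and $p=s+2$. The inactive variables are
$$\psi_{s+1}:=\rho f_v+u,\qquad \psi_{s+2}:=\rho f_v-u,$$
where $\rho\ge0$, the vector $v\in\R^S$ has $\|v\|_1=1$, and $u$ is orthogonal to the active variables. Designs of this form, with $s=2$, appear in \citet{G17}. Both columns of $C$ equal $\rho v$, so $\vartheta=\rho$. One may take $u=0$. Its only role is to allow $\|\psi_{s+1}\|=\|\psi_{s+2}\|=1$ when $\rho\|f_v\|<1$.

\begin{example}\label{sharp.example}
The lower bounds are attained. Let $\Sigma_{1,1}$ be any positive definite matrix, let $L\rho<1$, and let $v$ minimize $\|f_v\|$ subject to $\|v\|_1=1$. The vector $\beta:=(v,-L/2,-L/2)$ lies in ${\cal R}(L,S)$ and has $f_\beta=(1-L\vartheta)f_v$. Together with Corollary \ref{main.corollary}, this gives
$$\comp^2(L,S)=(1-L\vartheta)^2\comp^2(0,S).$$
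If $\Sigma_{1,1}=I$, then $\comp^2(0,S)=1=\Lambda^2$, and equality holds in Theorem \ref{main.theorem} as well.
\end{example}

\begin{example}\label{re.example}
The theorem does not extend to the restricted eigenvalue, which is the infimum of $\|f_\beta\|^2/\|\beta_S\|_2^2$ over ${\cal R}(L,S)$. Take $s\ge2$, $\Sigma_{1,1}=I$, $L=1$, $\rho=1/2$ and $v=(1,0,\ldots,0)$. Theorem \ref{main.theorem} gives $\comp^2(1,S)\ge1/4$ for all $s$. On the other hand,
$$\beta:=\Bigl(\frac12,\ \frac1{s-1},\ldots,\frac1{s-1},\ -\frac12,\ -\frac12\Bigr)\in{\cal R}(1,S)$$
has $\|f_\beta\|^2=1/(s-1)$ and $\|\beta_S\|_2^2\ge1/4$. The restricted eigenvalue is therefore at most $4/(s-1)$.
\end{example}

\section{Discussion}\label{discussion.section}

The original proof of Theorem \ref{main.theorem} needs a minimizer, and a multiplier rule for the constraint $\|\beta_S\|_1=1$, which is neither convex nor smooth. It pairs the stationarity equation with three different vectors and determines the sign and size of the multiplier. The irrepresentable condition is used twice, once for each factor $1-L\vartheta$. A projection inequality and an eigenvalue bound are needed as well. The proof in Section \ref{main.section} keeps only these last two ingredients and a single use of the irrepresentable condition. It treats each $\beta$ directly, so that no optimization theory enters.

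The argument has a dual form, in the spirit of \citet{OG21}. There one takes $\tau:={\rm sign}(\beta_S)$, builds the certificate $g:=f_b$ with $b:=\Sigma_{1,1}^{-1}\tau$, checks that $(g,f_\beta)\ge(1-L\vartheta)\|\beta_S\|_1$ and $\|g\|^2\le s/\Lambda^2$, and applies the Cauchy-Schwarz inequality. Since $(g,f_\beta)=\tau^T\gamma$, this amounts to testing our $\gamma$ against a sign vector. Working with $\gamma$ itself makes the sign vector and the certificate unnecessary.

The projection also explains the gap between the two conditions. Compatibility can profit from the parts of the inactive variables that are orthogonal to the active ones. By the proof of Lemma \ref{converse.lemma}, uniform irrepresentability is exactly compatibility after those parts have been removed.

\end{document}
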